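\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,titlesec}
\usepackage[round,authoryear]{natbib}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=2pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\MG}{\mathrm{MG}}

\title{Policy Compression with Several Reserved Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When positions are filled in batches and earlier assignments keep their categories, reserve rules meant to give different levels of protection can select almost the same people. S\"onmez and \"Unver (2026) prove this for one reserved category. With several, their bound can be half of all positions. We determine the largest possible number of differing recipients, within an absolute constant factor, for every number of categories, batch size, and horizon. Eligibility may overlap, and no assumption on demand is needed. For a fixed number $m$ of reserved categories, $N$ positions, and batches of size at most $B$, the answer is of order $N(B/N)^{1/\lceil m/2\rceil}$. Compression therefore survives any fixed number of categories, and we identify how fast that number must grow for it to fail. In terms of the batch parameter used by S\"onmez and \"Unver, we also obtain the leading constant for every $m$ and the exact value for two reserved categories.
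\end{abstract}

\section{Introduction}\label{sec:intro}

Schools, employers, and health programs often fill open and reserved positions a few at a time. They apply a choice rule to each batch and to the applicants still waiting, and they do not revisit earlier assignments. In a single allocation, the choice of rule matters a great deal. The minimum guarantee rule fills reserved positions first \citep{HYY}, the over-and-above rule fills them last \citep{DKPS}, and the two can differ on a fixed share of all recipients. \citet[Theorem~1]{SU} show that batching can erase this difference. With one reserved category and ample eligible demand, any two non-wasteful, priority-respecting batch procedures differ by at most $b$ recipients, where $b$ is the largest number of open positions that can be paired with reserved positions within one batch. The bound does not grow with the total number $N$ of positions. They call this \emph{policy compression}.

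Many reserve systems have more than one reserved category. Among the applications of \citet{SU}, Chicago's selective high schools have four, and the Federal University of Cear\'a has eight, which overlap. Does compression survive in such systems? For nonoverlapping categories, Proposition~S.2 of that paper bounds the difference by a sum with one term per batch. This sum can equal $N/2$ even when every batch has only two positions. The same proposition gives a three-category example in which the difference grows like $\sqrt N$. These results leave open whether the share of differing recipients tends to zero.

We show that it does for every fixed number $m$ of reserved categories, and we find the rate. Theorem~\ref{thm:main} determines the worst case within a factor of $48$ for all values of $m$, $N$, $b$, and the batch size $B$. Its upper bound allows arbitrary overlap and scarce demand. Its lower bound needs only nonoverlapping categories and the two standard rules. The share of differing recipients vanishes if and only if $m$ grows more slowly than every positive power of $N/b$, with $N/b\to\infty$ (Corollary~\ref{cor:rates}). Theorem~\ref{thm:constant} gives the leading constant in terms of $b$ for every $m\ge2$. Table~\ref{tab:rates} lists the first cases.

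\begin{table}[t]
\centering
\caption{The largest number of differing recipients when $N$ is large.}\label{tab:rates}
\smallskip
\begin{tabular}{cll}
\toprule
Reserved categories & Only $B$ is bounded & Only $b$ is bounded\\
\midrule
1 & $=\lfloor B/2\rfloor$ & $=b$\\
2 & $=B-1$ & $\sim\sqrt{2bN}$\\
3 & order $\sqrt{BN}$ & $\sim2\sqrt{bN}$\\
4 & order $\sqrt{BN}$ & $\sim(3/4)^{2/3}\,b^{1/3}N^{2/3}$\\
5 & order $B^{1/3}N^{2/3}$ & $\sim(3/2)^{2/3}\,b^{1/3}N^{2/3}$\\
6 & order $B^{1/3}N^{2/3}$ & $\sim(8/81)^{1/4}\,b^{1/4}N^{3/4}$\\
\bottomrule
\end{tabular}
\end{table}

The exponent rises once for every two categories because a disagreement has two sides. One procedure has selected someone whom the other has not, and conversely. A side that is carried unchanged through a stretch of dates ties up a category, which cannot be used to start new disagreements in that stretch. Freeing the category costs positions. More categories let disagreements be stored more cheaply, and each additional level of storage takes one category for each side.

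\subsection{Related Literature and Organization}

The closest work is \citet{SU}, whose model we use. Our lower-bound operations generalize the steps of their three-category example. Their compression proofs follow the number of recipients from each group. We instead decompose the difference between two outcomes into alternating chains, a standard device that they use for other results, and show that few chains can be short. \citet{AB} study minimum guarantees applied round by round and correct them by counting earlier hires.

The outcomes we compare are weakly stable matchings in a market with master lists and ties \citep{IMS}, where each batch is a tie. For general preferences, one swap in a preference list changes the set of unmatched agents by at most two \citep{CSS}. Adding such bounds across batches gives only a linear estimate.

The schedule behind our lower bounds is the binomial transform that \citet{BS} devised for merging data structures; see \citet{MRYY} for a recent account. The recursion in Lemma~\ref{lem:cut} parallels the argument for its optimality. The proof of Proposition~\ref{prop:proportional} adapts an invariant familiar from the greedy rule for the carpool problem \citep{FW,Ajtai}. We prove everything that we use.

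Section~\ref{sec:model} presents the model and Section~\ref{sec:results} the results. Appendix~\ref{app:upper} proves the upper bounds, Appendix~\ref{app:lower} the lower bounds, and Appendix~\ref{app:rest} the remaining statements.

\section{Reserve Systems and Batch Procedures}\label{sec:model}

There is a finite population $I$ with a strict priority order. The set of categories is $\mathcal V=\{o\}\cup\mathcal R$, where $o$ is the open category and $|\mathcal R|=m\ge1$. Everyone is eligible for $o$. Each reserved category $c\in\mathcal R$ has an arbitrary set $I^c\subseteq I$ of eligible individuals. Reserves are \emph{nonoverlapping} if these sets are disjoint.

A \emph{release history} $h=(\Delta q_1,\dots,\Delta q_T)$ specifies the number $\Delta q_t^v$ of category-$v$ positions released at each date $t$. The positions released at one date form a \emph{batch}. Everyone is present at date~1 and waits until she is selected.

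\begin{definition}[\citealp{SU}]
A \emph{category-locked batch procedure} assigns the positions of each batch to eligible individuals who were not selected earlier, at most one position to a person and one person to a position, and never revises an assignment. It is \emph{viable} if, after every batch,
\begin{enumerate}
\item a position of that batch is vacant only if no unselected individual is eligible for it; and
\item the holder of each position of that batch has higher priority than every unselected individual who is eligible for it.
\end{enumerate}
\end{definition}

These conditions are non-wastefulness and no justified envy. A viable procedure may use different rules at different dates. We write $\widehat\Psi(h)$ for the set of individuals that procedure $\Psi$ selects along $h$, and call $|\widehat\Psi(h)\setminus\widehat\Psi'(h)|$ the \emph{distance} from $\Psi$ to $\Psi'$.

With nonoverlapping reserves, the over-and-above rule (O\&A) fills the open positions of a batch by priority and then its reserved positions by priority. The minimum guarantee rule (MG) reverses the two steps. Using one of them in every batch gives the viable procedures $\Psi_\OA$ and $\Psi_\MG$.

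\begin{definition}
Two positions of the same batch form a \emph{contested pair} if their categories differ and some individual is eligible for both. The \emph{width} of a batch is the largest number of disjoint contested pairs in it.
\end{definition}

With nonoverlapping, nonempty reserved groups, the width of batch $t$ is
\[
\min\Bigl\{\Delta q_t^o,\ \sum_{c\in\mathcal R}\Delta q_t^c\Bigr\},
\]
which is the batch parameter of \citet{SU}. The width never exceeds half the size of the batch.

For integers $N\ge2$ and $b\ge1$, and for $B\in\{2b,2b+1,\dots\}\cup\{\infty\}$, let $\D_m(N,b,B)$ be the largest distance between two viable procedures. The maximum is over all populations, priorities, and eligibility sets with $m$ reserved categories, and over all histories with at most $N$ positions in which every batch has width at most $b$ and size at most $B$.

The following example shows how the distance can outgrow the width.

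\begin{example}\label{ex:two}
There are two reserved groups, $x$ and $y$, and priority is
\[
x_1\quad y_1\quad y_2\quad x_2\quad x_3\quad x_4\quad y_3\quad y_4\quad y_5\quad x_5\quad x_6\quad x_7.
\]
Each of three batches has one open position. In addition, the first has one position for $x$, the second has two for $y$, and the third has three for $x$. Thus every batch has width one. A procedure that uses O\&A, MG, and O\&A, in this order, selects $\{x_1,x_2\}$, $\{y_1,y_2,x_3\}$, and $\{x_4,x_5,x_6,x_7\}$. One that uses MG, O\&A, and MG selects $\{x_1,y_1\}$, $\{y_2,y_3,y_4\}$, and $\{x_2,x_3,x_4,y_5\}$. The distance is three. Each new disagreement takes more positions than the last, because the earlier ones must be carried along.
\end{example}

\section{The Extent of Policy Compression}\label{sec:results}

\subsection{A Bound for Every Number of Categories}

Let
\[
k=\Bigl\lfloor\frac m2\Bigr\rfloor,\qquad L=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\qquad
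g(j)=\begin{cases}b&\text{if $m$ is odd},\\ \min\{jb,B\}&\text{if $m$ is even},\end{cases}
\]
and let $J$ be the smallest integer $j\ge1$ such that
\begin{equation}\label{eq:J}
j\,g(j)\binom{j+L}{L}\ge N.
\end{equation}
Our main result says that, up to a constant factor, each differing recipient requires $J$ positions.

\begin{theorem}\label{thm:main}
For all $m\ge1$, $N\ge2$, $b\ge1$, and $B\ge2b$,
\[
\frac{N}{16J}\le\D_m(N,b,B)\le\frac{3N}{J}.
\]
The lower bound holds already for $\Psi_\OA$ and $\Psi_\MG$, with nonoverlapping reserves and at least $N$ individuals eligible for each category.
\end{theorem}

The constants depend on none of the parameters. Overlapping eligibility, scarce demand, and changes of rule across dates therefore raise the worst case by at most a constant factor.

\begin{corollary}\label{cor:rates}
\leavevmode
\begin{enumerate}
\item For $N\ge2b$, up to factors that depend only on $m$, $\D_m(N,b,B)$ equals
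\[
\min\Bigl\{b^{\frac1{k+1}}N^{\frac k{k+1}},\ B^{\frac1{L+1}}N^{\frac L{L+1}}\Bigr\}.
\]
\item Along any sequence of parameters $(m,N,b,B)$, the share $\D_m(N,b,B)/N$ tends to zero if and only if $\log(N/b)/\log(m+1)$ tends to infinity.
\end{enumerate}
\end{corollary}

Thus the central conclusion of \citet{SU} holds for any fixed number of categories. When batches are small relative to total supply, no choice of rule for the individual batches affects more than a small share of the recipients.

Their ranking of the two standard rules does not extend. With one reserved category, $\Psi_\OA$ selects the most reserve-eligible individuals. With two or more, it can select either more or fewer of them than $\Psi_\MG$, by a number of the order given in Theorem~\ref{thm:main} (Appendix~\ref{app:lowermain}).

\subsection{Sharp Constants}

When batches are restricted only by their width, as in the single-reserve theorem, the worst case has an explicit leading term. Let $\theta=1$ if $m$ is odd and $\theta=2$ if $m$ is even.

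\begin{theorem}\label{thm:constant}
Fix $m\ge2$. As $N/b\to\infty$,
\[
\D_m(N,b,\infty)=(1+o(1))\Bigl(\frac{2b}{k!}\Bigr)^{\frac1{k+1}}\Bigl(\frac{(k+1)N}{\theta k}\Bigr)^{\frac k{k+1}}.
\]
The lower bound holds with nonoverlapping reserves and procedures that use O\&A or MG in each batch.
\end{theorem}

For one or two reserved categories, we obtain exact values.

\begin{proposition}\label{prop:exact}
\leavevmode
\begin{enumerate}
\item $\D_1(N,b,B)=\min\{b,\lfloor N/2\rfloor\}$.
\item $\D_2(N,b,B)\le B-1$, with equality if $N\ge(B-1)(B+2)/2$.
\item $\D_2(N,b,\infty)$ is the largest $D$ such that $\sum_{s=1}^D\bigl(1+\lceil s/b\rceil\bigr)\le N$.
\end{enumerate}
\end{proposition}

Part~(i) is the bound of \citet[Theorem~1]{SU} without their demand assumption. By part~(ii), a bound in terms of the batch size alone exists for two reserved categories, even overlapping ones. By Corollary~\ref{cor:rates}, none exists for three. By part~(iii), Example~\ref{ex:two} is extremal.

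\subsection{Proportional Releases}

The histories behind our lower bounds vary the composition of the batches. This is necessary for the distance to grow with the horizon.

\begin{proposition}\label{prop:proportional}
Suppose that every batch has at most $B$ positions and gives each category $v$ the same share $\alpha_v>0$ of its positions. For any $m$ and any eligibility sets, the distance between two viable procedures is at most $B/\min_v\alpha_v$.
\end{proposition}

We do not claim that this last bound is sharp. For $m\ge3$, we also leave open the leading constant when the limit on batch size binds, and the rate for a particular pattern of overlapping eligibility. The fixed population cannot be dispensed with: arrivals permit a linear distance even for $m=1$ \citep[Example~S.1]{SU}.

\appendix
\titleformat{\section}{\normalfont\Large\bfseries}{Appendix~\thesection:}{.5em}{}

\section{Proofs of the Upper Bounds}\label{app:upper}

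We represent each differing recipient by a chain of positions, bound the number of short chains, and compare the total length of the chains with $N$.

\subsection{Chains}

Fix an instance allowed in the definition of $\D_m(N,b,B)$ and two viable procedures. Let $\mu$ and $\nu$ be the resulting matchings of individuals to positions, and let $t(p)$ be the date of position $p$. By viability, each matching has the following property.

\medskip\noindent
(S)\quad If $i$ is eligible for $p$ and holds no position dated $t(p)$ or earlier, then $p$ is held by an individual with higher priority than $i$.
\medskip

We may assume that both matchings fill every position. For each category, add as many artificial individuals as it has positions, eligible for that category only and ranked below all real individuals. In each matching, give the vacant positions of the category, in order of date, to these individuals, in order of priority. This preserves (S), creates no contested pair, and does not reduce the number of individuals selected only by $\mu$.

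A \emph{comparison} consists of sets of individuals and positions together with two matchings that fill these positions and satisfy (S). Join each position to its holder under $\mu$ and to its holder under $\nu$. Apart from cycles and isolated individuals, the components of this graph are \emph{chains}
\[
P=(i_0,p_1,i_1,\dots,p_r,i_r),
\]
where $p_s$ is held by $i_{s-1}$ under $\mu$ and by $i_s$ under $\nu$. Individual $i_0$ is selected only by $\mu$, and $i_r$ only by $\nu$. The number of chains is therefore at least the distance. We call $r$ the \emph{length} of $P$, $p_1$ its \emph{$\mu$-end}, and $p_r$ its \emph{$\nu$-end}. The chain is \emph{born} at the earliest date $t(P)$ of its positions.

Two operations preserve (S) and so produce new comparisons. We may \emph{keep} some of the chains and delete all other components. We may also \emph{truncate} at date $t$ by deleting all later positions. After truncation, each maximal run of consecutive surviving positions of a chain forms a chain, together with its holders.

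\begin{lemma}\label{lem:ends}
The following hold in every comparison.
\begin{enumerate}
\item A $\mu$-end and a $\nu$-end never have the same category.
\item If $p$ is an end of some chain and a chain $Q$ is born after $t(p)$, then $Q$ has no position in the category of $p$.
\item Every chain $P$ has two consecutive positions dated $t(P)$ that form a contested pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $i$ is selected only by $\mu$, that $i'$ is selected only by $\nu$, and that their positions have the same category. By (S) for $\nu$, $i'$ has higher priority than $i$. By (S) for $\mu$, the reverse holds, a contradiction.

(ii) By symmetry, let $p$ be a $\mu$-end, held under $\mu$ by $i$. Suppose that a position $p'$ of $Q$ has the same category, and let $i'$ hold it under $\nu$. Since $\nu$ does not select $i$, (S) implies that $i'$ has higher priority than $i$. Since $i'$ is eligible for $p$, (S) for $\mu$ then implies that $i'$ holds under $\mu$ a position dated $t(p)$ or earlier. That position lies on $Q$, a contradiction.

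(iii) Truncate at $t(P)$ and take a surviving run of $P$. All its positions are dated $t(P)$, and by (i) its two ends have different categories. Some two consecutive positions therefore have different categories. The individual between them is eligible for both.
\end{proof}

For each chain $P$, fix a pair $p_s,p_{s+1}$ as in part~(iii) and call it the \emph{root}. Roots of different chains are disjoint, so \emph{at most $b$ chains are born at any date}. The \emph{$\mu$-arm} of $P$ is $p_1,\dots,p_s$, and its \emph{$\nu$-arm} is $p_{s+1},\dots,p_r$. For $t\ge t(P)$, let $P[t]$ be the chain that contains the root after truncation at $t$. We give it the same root. It is born at $t(P)$, and its arms are contained in those of $P$.

Let $U=\{s,\dots,t\}$ be an interval of dates. A category is \emph{$\mu$-frozen on $U$} if some individual holds under $\mu$ a position of that category dated before $s$, and holds under $\nu$ no position dated $t$ or earlier. Equivalently, it is the category of a $\mu$-end dated before $s$ in the comparison truncated at $t$. Define \emph{$\nu$-frozen} symmetrically. Applying Lemma~\ref{lem:ends}(i) and~(ii) after truncation gives the following.

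\medskip\noindent
(F)\quad No category is both $\mu$-frozen and $\nu$-frozen on $U$. If $P$ is born in $U$, then $P[t]$ has no position in a category frozen on $U$.

\subsection{Counting Short Chains}

The next lemma is the main step. It says that when all chains are short, many categories are frozen between a small number of dates. For a nonempty set $\Sigma\subseteq\{\mu,\nu\}$, define the \emph{$\Sigma$-length} of a chain to be the length of its $\sigma$-arm if $\Sigma=\{\sigma\}$, and its length minus one if $\Sigma=\{\mu,\nu\}$. It is always at least one.

\begin{lemma}\label{lem:cut}
Let $j,\ell\ge0$, and suppose that every chain of a comparison has $\Sigma$-length at most $j$. There is a set $Z$ of at most $\binom{j+\ell}{\ell}-1$ dates with the following property. If an interval $U$ is disjoint from $Z$ and some chain is born in $U$, then, for each $\sigma\in\Sigma$, at least $\ell$ categories are $\sigma$-frozen on $U$.
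\end{lemma}

\begin{proof}
We use induction on $j+\ell$. If $\ell=0$, or if there are no chains, as is the case when $j=0$, take $Z=\emptyset$. Otherwise, for each $\sigma\in\Sigma$, let $p^\sigma$ be a $\sigma$-end of earliest date, and put
\[
\lambda=\max_{\sigma\in\Sigma}t(p^\sigma).
\]

First keep only the chains born after $\lambda$. The induction hypothesis for $(j,\ell-1)$ gives a set $Z_1$. Let $U$ lie after $\lambda$, be disjoint from $Z_1$, and contain a birth. For each $\sigma\in\Sigma$, at least $\ell-1$ categories are $\sigma$-frozen on $U$ in this smaller comparison, and hence in the original one. Each of them occurs on a chain born after $\lambda$. By Lemma~\ref{lem:ends}(ii), the category of $p^\sigma$ occurs on no such chain. It is also $\sigma$-frozen on $U$, which gives $\ell$ distinct categories.

Next, return to the original comparison, truncate at $\lambda-1$, and keep the chains $P[\lambda-1]$ for all $P$ born before $\lambda$. For the side $\sigma\in\Sigma$ that attains the maximum, every original $\sigma$-end is dated $\lambda$ or later and has been deleted. Each kept chain therefore has $\Sigma$-length at most $j-1$. The induction hypothesis for $(j-1,\ell)$ gives a set $Z_2$. On an interval that lies before $\lambda$, a category frozen in this comparison is frozen in the original one.

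Take $Z=Z_1\cup\{\lambda\}\cup Z_2$. An interval disjoint from $Z$ lies after $\lambda$ or before it, so one of the two cases applies. Finally,
\[
|Z|\le\binom{j+\ell-1}{\ell-1}+\binom{j+\ell-1}{\ell}-1=\binom{j+\ell}{\ell}-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few}
Consider a comparison whose chains together use at most $n$ categories.
\begin{enumerate}
\item If $n=2$, there are at most $b$ chains.
\item If $n=3$, there are at most $B-1$ chains, and for each $j\ge1$ at most $jb$ of them have length at most $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is a chain. Let $t$ be the latest birth date and let $Q$ be born at $t$. Truncate at $t$. For any chain $P$, the two ends of $P[t]$ have different categories by Lemma~\ref{lem:ends}(i). If one of them is dated before $t$, its category is absent from $Q[t]$ by Lemma~\ref{lem:ends}(ii). The root of $Q$ uses two categories.

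If $n=2$, no category can be absent, so both ends of every $P[t]$ are dated $t$. They have the same two categories as the root of $Q$ and thus form a contested pair. These pairs are disjoint, which proves (i).

If $n=3$, at most one category is absent, so every $P[t]$ has a position dated $t$. Since $Q[t]$ has at least two, there are at most $B-1$ chains. For the last assertion, keep only the chains of length at most $j+1$, and apply Lemma~\ref{lem:cut} with $\Sigma=\{\mu,\nu\}$ and $\ell=1$. It gives a set $Z$ of at most $j$ dates. If a chain were born at a date outside $Z$, then by (F) its root would avoid two of the three categories, which is impossible. Hence there are at most $b|Z|\le jb$ such chains.
\end{proof}

\begin{lemma}\label{lem:count}
Let $j,M\ge1$.
\begin{enumerate}
\item At most $(b+g(j))\binom{j+L}{L}$ chains have length at most $j+1$.
\item If $m=2k$ and $\sigma\in\{\mu,\nu\}$, then at most $2b\binom{j+k}{k}+2b\binom{M+k-1}{k-1}$ chains have length at most $M$ and a $\sigma$-arm of length at most $j$.
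\end{enumerate}
\end{lemma}

\begin{proof}
In each part, keep only the chains to be counted.

(i) Apply Lemma~\ref{lem:cut} with $\Sigma=\{\mu,\nu\}$ and $\ell=L$. Put $z=\binom{j+L}{L}$. At most $zb$ chains are born at dates in $Z$, and the other dates form at most $z$ intervals. Let $U$ be one of these intervals, with last date $t$. By (F), the chains $P[t]$ with $P$ born in $U$ together use at most $m+1-2L$ categories. This number is two if $m$ is odd and three if $m$ is even. By Lemma~\ref{lem:few}, applied to the comparison formed by these chains, there are at most $g(j)$ of them.

(ii) By symmetry, let $\sigma=\mu$. Apply Lemma~\ref{lem:cut} once with $\Sigma=\{\mu\}$ and parameters $(j,k)$, and once with $\Sigma=\{\nu\}$ and parameters $(M,k-1)$. The union of the two sets has fewer than $z=\binom{j+k}{k}+\binom{M+k-1}{k-1}$ dates. On each of the at most $z$ remaining intervals that contains a birth, at least $2k-1$ of the $2k+1$ categories are frozen. By (F) and Lemma~\ref{lem:few}(i), at most $b$ chains are born in it. The total is at most $2bz$.
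\end{proof}

\subsection{Upper Bounds in Theorems~\ref{thm:main} and~\ref{thm:constant} and Proposition~\ref{prop:exact}}

Let $D$ be the number of chains. They are disjoint, so their lengths sum to at most $N$. Each has length at least two.

\begin{proof}[\bfseries Proof of the upper bound in Theorem~\ref{thm:main}]
The case $J=1$ is immediate. For $J\ge2$, let $D_0$ be the number of chains of length at most $J$. By Lemma~\ref{lem:count}(i), the inequality $b\le g(J-1)$, and the minimality of $J$,
\[
(J-1)D_0\le2(J-1)\,g(J-1)\binom{J-1+L}{L}<2N.
\]
Also $N\ge2D_0+(J+1)(D-D_0)$. Thus $(J+1)D\le N+(J-1)D_0\le3N$.
\end{proof}

\begin{proof}[\bfseries Proof of the upper bounds in Proposition~\ref{prop:exact}]
Parts~(i) and~(ii) follow from Lemma~\ref{lem:few} and $2D\le N$. For part~(iii), Lemma~\ref{lem:few}(ii) shows that the $s$th shortest chain has length at least $1+\lceil s/b\rceil$.
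\end{proof}

\begin{proof}[\bfseries Proof of the upper bound in Theorem~\ref{thm:constant}]
Define
\[
\Gamma(x)=\frac{k}{k+1}\,x\Bigl(\frac{k!\,x}{2b}\Bigr)^{1/k}.
\]
The expression in the theorem is the solution $x^*$ of $\theta\,\Gamma(x^*)=N$. We use the following observation. Suppose that, in a list of $n$ positive integers, at most $2b\binom{j+k}{k}$ are at most $j$, for every $j\ge1$. The $s$th smallest entry $j_s$ then satisfies $s\le2b(j_s+k)^k/k!$. Solving for $j_s$ and comparing the sum with an integral shows that the entries sum to at least $\Gamma(n)-kn$.

If $m$ is odd, then $L=k$ and $g(j)=b$. By Lemma~\ref{lem:count}(i), the observation applies to the chain lengths minus one. Hence $\Gamma(D)-kD\le N$, and $D\le(1+o(1))x^*$.

If $m$ is even, let $M=\lceil(N/b)^{1/k}\rceil$ and $E=2b\binom{M+k-1}{k-1}$. Let $E'\le N/M$ be the number of chains longer than $M$. Both $E$ and $E'$ are $O\bigl(b(N/b)^{(k-1)/k}\bigr)$, and therefore $o(x^*)$. Put $n=D-E-E'$. We may assume that $n>0$. List the lengths of the $\mu$-arms of the chains of length at most $M$, and discard the $E$ smallest entries. By Lemma~\ref{lem:count}(ii), the observation applies to the remaining $n$ entries. The same holds for the $\nu$-arms. Since all arms are disjoint, $2(\Gamma(n)-kn)\le N$. Thus $n\le(1+o(1))x^*$, and the same bound holds for $D$.
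\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{Two Operations and a Schedule}

There are $m$ disjoint reserved groups, each identified with its category, and a group $u$ eligible only for open positions. Each group is an ordered list of at least $N$ individuals, long enough never to be exhausted. We build the history and the priority order together. To \emph{list} individuals is to place them next in the priority order, always respecting the order within each group. Those unlisted at the end are placed last.

Two procedures $\Psi$ and $\Psi'$ each use O\&A or MG in every batch. Between operations, every listed individual has been selected by both. In addition, each group $c$ has an integer \emph{gap} $\delta_c$. The first $|\delta_c|$ unlisted members of $c$, its \emph{gap members}, have been selected by $\Psi$ alone if $\delta_c>0$ and by $\Psi'$ alone if $\delta_c<0$. No other unlisted individual has been selected. The distance is the sum of the positive gaps. Initially all gaps are zero.

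\medskip\noindent\textbf{Split of size $e$ on $(y,z)$.} Let $y$ be a reserved group with $\delta_y=q\ge0$, and let $z$ be another group with $\delta_z=-q'\le0$. List the first $q+e$ unlisted members of $y$. Commit to list the first $q'+e$ unlisted members of $z$ next. Release one batch with $e$ open positions and $q+e$ positions for $y$. Let $\Psi$ use O\&A and $\Psi'$ use MG.

Under $\Psi$, the open positions go to the last $e$ individuals just listed, and the reserved positions go to the next $q+e$ members of $y$. Under $\Psi'$, the reserved positions go to the $q+e$ individuals just listed, and the open positions go to the last $e$ of the committed members of $z$. The new gaps are $\delta_y=q+e$ and $\delta_z=-(q'+e)$. The distance rises by $e$. The batch has width $e$ and size $q+2e$. The commitment is honored if the next listing begins with the gap members of $z$.

\medskip\noindent\textbf{Merge into $c$.} Let $c$ be a reserved group with $\delta_c=q\ge0$. Let some other groups, the \emph{sources}, have nonnegative gaps with sum $p$. List the gap members of the sources, taking the sources in any order, and then the first $q+p$ unlisted members of $c$. Release $p$ open positions and then $q+p$ positions for $c$, one position per batch. The two rules coincide on such batches.

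Under $\Psi'$, the open positions go to the gap members of the sources, and the reserved positions go to the $q+p$ members of $c$ just listed. Under $\Psi$, the open positions go to the last $p$ of those members of $c$, and the reserved positions go to the next $q+p$. The sources now have gap zero, and $\delta_c=q+p$. The distance is unchanged, and $q+2p$ positions are used.

\medskip
Exchanging $\Psi$ and $\Psi'$ gives a \emph{mirror split} and a merge of negative gaps.

We schedule merges by the binomial transform of \citet{BS}. For $\ell,j\ge0$, define words in the symbols $*,1,\dots,\ell$ by
\[
W(0,j)=W(\ell,0)=*,\qquad W(\ell,j)=W(\ell,j-1)\ \ \ell\ \ W(\ell-1,j).
\]
Stars and numerical letters alternate. Read a word from left to right. A star places a new \emph{packet} at level $0$. The letter $s$ moves all packets below level $s$ to level $s$, and then \emph{charges} every packet at level $s$.

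\begin{lemma}\label{lem:word}
The word $W(\ell,j)$ creates $\binom{j+\ell}{\ell}$ packets. Each is moved at most $\ell$ times and charged at most $j$ times. The total number of charges is $\ell\binom{j+\ell}{\ell+1}=\frac{\ell j}{\ell+1}\binom{j+\ell}{\ell}$.
\end{lemma}

\begin{proof}
Every move raises the level of a packet, which gives the bound on moves. The other claims hold when $\ell=0$ or $j=0$. Otherwise, the middle letter charges each packet of $W(\ell,j-1)$ once and leaves it at level $\ell$, where $W(\ell-1,j)$ does not affect it. The claims follow by induction from Pascal's rule. In particular, the number of charges is
\[
\ell\binom{j+\ell-1}{\ell+1}+\binom{j+\ell-1}{\ell}+(\ell-1)\binom{j+\ell-1}{\ell}=\ell\binom{j+\ell}{\ell+1}.\qedhere
\]
\end{proof}

\subsection{Lower Bound in Theorem~\ref{thm:main}}\label{app:lowermain}

\begin{proof}[\bfseries Proof]
A single split of size one on a reserved group and $u$ gives distance one with two positions. This suffices if $N<8J$. Otherwise, we reach distance $D=\lfloor N/(8J)\rfloor\ge N/(16J)$. We use no mirror splits, so $\Psi=\Psi_\OA$ and $\Psi'=\Psi_\MG$.

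Name the reserved groups $y$, $x_1,\dots,x_L$, $z_1,\dots,z_L$, and, if $m$ is even, $z_0$. Put $r=1$ if $m$ is odd, and $r=\min\{J,\lfloor B/b\rfloor-1\}$ if $m$ is even. Then $1\le r\le J$, $(r+1)b\le B$, and $rb\ge g(J)/3$. Follow the word $W(L,J)$ in this way.
\begin{enumerate}
\item At a star, perform $r$ splits of size $b$ on $(y,u)$. If $m$ is even, merge $u$ into $z_0$ after each split.
\item At a letter $s$, merge $u$ and all groups $z_{s'}$ with $s'<s$ into $z_s$, taking $u$ as the first source. Then merge $y$ and all groups $x_{s'}$ with $s'<s$ into $x_s$.
\end{enumerate}
Every commitment is honored. Every batch has width at most $b$ and size at most $(r+1)b\le B$. Each packet consists of $rb$ units of distance, and $\delta_{x_s}=-\delta_{z_s}$ is the number of units at level $s\ge1$. By Inequality~\eqref{eq:J},
\[
D\le\frac18\,g(J)\binom{J+L}{L}\le rb\binom{J+L}{L}.
\]
We can therefore stop when the distance reaches $D$, reducing the size of the last split if necessary.

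It remains to count positions. A split of size $e$ and the merge into $z_0$ that may follow it use at most $2(q+e)+2e$ positions, where $q+e$ is the number of units in the current packet so far. A star thus uses at most $2r+2$ positions per unit of its packet. The two merges at a letter use at most four positions per unit charged. By Lemma~\ref{lem:word}, the total is at most $(2r+2+4J)D\le8JD\le N$.
\end{proof}

For $m\ge2$, at most $3D$ further positions turn this distance into a difference in total protection. If $\delta_u\ne0$, first merge $u$ into $z_0$ or $z_1$. Then list all members of positive gaps, followed by $D$ members of $u$, and release $D$ open positions one at a time. They go to the gap members under $\Psi_\MG$ and to the members of $u$ under $\Psi_\OA$. Hence $\Psi_\OA$ has $D$ fewer reserve-eligible recipients. Listing the negative gaps instead gives it $D$ more.

\subsection{Lower Bounds in Proposition~\ref{prop:exact} and Theorem~\ref{thm:constant}}

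\begin{proof}[\bfseries Proof of the lower bounds in Proposition~\ref{prop:exact}]
For part~(i), use one split of size $\min\{b,\lfloor N/2\rfloor\}$ on the reserved group and $u$.

For part~(iii), write $D=(r-1)b+e$ with $1\le e\le b$, and call the two reserved groups $x$ and $z$. Alternate splits on $(x,z)$ with mirror splits on $(z,x)$, using the $r$ sizes $e,b,\dots,b$. Each honors the commitment of the one before. A split uses as many positions as its size plus the distance after it. The total is
\[
D+\sum_{a=0}^{r-1}(D-ab)=\sum_{s=1}^D\bigl(1+\lceil s/b\rceil\bigr).
\]

For part~(ii), use $D=B-1$ splits of size one in the same way. The largest batch has $B$ positions, and the total is $(B-1)(B+2)/2$.
\end{proof}

\begin{proof}[\bfseries Proof of the lower bound in Theorem~\ref{thm:constant}]
Divide the reserved groups into a positive side $x_1,\dots,x_{m-k}$ and a negative side $z_1,\dots,z_k$. Fix an integer $M\ge1$. A side with $\ell$ groups follows the word $W(\ell,j_\ell)$, where $j_\ell$ is the smallest $j$ with $\binom{j+\ell}{\ell}>M$. This word has at least $M$ numerical letters.

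Perform $2M$ splits of size $b$, alternating between a split on $(x_1,z_1)$ and a mirror split on $(z_1,x_1)$. The final distance is $2bM$, and each split adds $b$ units of gap to the first group of each side. After each split except the last, the side whose first group is subject to the commitment executes its next numerical letter. Its new packet consists of the at most $2b$ units it has received since its previous letter, or since the start. At the letter $1$, it does nothing, so its first group holds both level $0$ and level $1$. At a letter $s\ge2$, it merges its first $s-1$ groups into its $s$th group, taking the first group as the first source. The next split uses reserved positions of this same side. Every commitment is honored, either by the merge or by that split.

We count the positions used by one side's merges and by the $M$ splits that use its reserved positions. A letter $1$ and the following split use $2b$ positions plus the number of units charged. A letter $s\ge2$ and the following split use $2b$ positions plus the numbers of units charged and moved. The very first split uses $2b$ positions. By Lemma~\ref{lem:word}, the side uses at most
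\[
2b\,\frac{\ell j_\ell}{\ell+1}\binom{j_\ell+\ell}{\ell}+2b(\ell+1)M
=(1+o(1))\,2bM\,\frac{\ell}{\ell+1}(\ell!\,M)^{1/\ell}
\]
positions as $M\to\infty$, uniformly in $b$. Here we used $j_\ell\sim(\ell!\,M)^{1/\ell}$ and $\binom{j_\ell+\ell}{\ell}\sim M$.

For $\ell=k$, this is $(1+o(1))\Gamma(2bM)$. For $\ell=k+1$, it is $o(\Gamma(2bM))$. Exactly $\theta$ sides have $k$ groups, so the construction uses at most $(1+o(1))\theta\,\Gamma(2bM)$ positions. For any fixed $\varepsilon\in(0,1)$, the choice $M=\lfloor(1-\varepsilon)x^*/(2b)\rfloor$ therefore uses at most $N$ positions once $N/b$ is large.
\end{proof}

\section{Proofs of Corollary~\ref{cor:rates} and Proposition~\ref{prop:proportional}}\label{app:rest}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:rates}]
(i) Up to factors depending only on $m$, the left side of Inequality~\eqref{eq:J} equals $\min\{bj^{k+1},Bj^{L+1}\}$. Hence $J$ is of order $\max\{(N/b)^{1/(k+1)},(N/B)^{1/(L+1)}\}$, and Theorem~\ref{thm:main} gives the claim.

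(ii) By Theorem~\ref{thm:main}, the share tends to zero if and only if $J\to\infty$, that is, if and only if Inequality~\eqref{eq:J} eventually fails for each fixed $j$. Up to factors depending only on $j$, its left side equals $b(m+1)^j$. Since $m+1\ge2$, this is equivalent to $\log(N/b)/\log(m+1)\to\infty$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:proportional}]
We may assume that the history has a nonempty batch. Append copies of it after date $T$ until both procedures have selected everyone. The resulting matchings $\mu$ and $\nu$ satisfy (S); we add no artificial individuals here. Let $N_t$ be the number of positions released through date $t$. Let $a_v(r)$ and $a'_v(r)$ be the numbers of category-$v$ positions held by the $r$ highest-priority individuals under $\mu$ and $\nu$, and put $\epsilon_v(r)=a_v(r)-a'_v(r)$.

Suppose that the $r$th individual holds a category-$v$ position dated $t$ under $\mu$, and a position of category $w\ne v$ under $\nu$. By (S) for $\mu$, nobody of higher priority holds a later category-$v$ position, and all category-$w$ positions dated before $t$ are held by individuals of higher priority. Thus $a_v(r)\le\alpha_vN_t$ and $a_w(r)\ge\alpha_wN_{t-1}$, so $a_v(r)/\alpha_v-a_w(r)/\alpha_w\le B$. Adding the corresponding inequality for $\nu$ gives
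\begin{equation}\label{eq:step}
\frac{\epsilon_v(r)}{\alpha_v}-\frac{\epsilon_w(r)}{\alpha_w}\le2B.
\end{equation}

Put $\gamma=B/\min_v\alpha_v$. For $S\subseteq\mathcal V$, let $\alpha(S)=\sum_{v\in S}\alpha_v$ and $H(S)=\gamma\,\alpha(S)(1-\alpha(S))$. We claim that $\sum_{v\in S}\epsilon_v(r)\le H(S)$ for all $S$ and $r$. Consider the first $r$ at which this fails, for a set $S$. The $r$th individual then holds some category $v\in S$ under $\mu$ and some category $w\notin S$ under $\nu$. The sums over $S\setminus\{v\}$ and $S\cup\{w\}$ do not change at this step, so they satisfy their bounds. Consequently,
\begin{align*}
\epsilon_v(r)&>H(S)-H(S\setminus\{v\})=\gamma\alpha_v\bigl(1-2\alpha(S)+\alpha_v\bigr),\\
\epsilon_w(r)&<H(S\cup\{w\})-H(S)=\gamma\alpha_w\bigl(1-2\alpha(S)-\alpha_w\bigr).
\end{align*}
The left side of Inequality~\eqref{eq:step} then exceeds $\gamma(\alpha_v+\alpha_w)\ge2B$, a contradiction. By the claim and its counterpart with $\mu$ and $\nu$ exchanged, $|\epsilon_v(r)|\le\gamma\alpha_v$ for all $v$ and $r$.

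Finally, fix $v$ and consider the individuals who receive a category-$v$ position by date $T$ under $\mu$ but are not selected by date $T$ under $\nu$. If there are any, let the highest-priority one have rank $r$. By (S) for $\nu$, $a'_v(r-1)\ge\alpha_vN_T$, and hence $a_v(r-1)\ge\alpha_vN_T-\gamma\alpha_v$. By (S) for $\mu$, the positions counted by $a_v(r-1)$ are all dated $T$ or earlier. At most $\gamma\alpha_v$ category-$v$ positions released by date $T$ remain for the individuals under consideration. Summing over $v$ bounds the distance by $\gamma$.
\end{proof}

\end{document}
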